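\documentclass[a4paper,10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=16cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{{\mathfrak{#1}}}
\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\hsum}{\mathop{\widehat{\bigoplus}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\rk}{rk}

\title[Cohomology of invariant domains]{Cohomology of invariant domains in
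complex semi-simple Lie groups and the Jacquet--Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two real forms $G_1$ and $G_2$ of a semi-simple complex Lie group act on it from
the left and from the right. We determine the reduced $L^2$--cohomology of every
orbit with compact isotropy group and of every invariant domain on which the
action is proper. It consists of products of discrete series representations of
$G_1$ and $G_2$ with the same Harish-Chandra parameter, in degrees governed by
the index of the Levi form. In particular, it realizes the
Jacquet--Langlands--Shelstad correspondence. For an arbitrary invariant open set
we prove a topological formula for the derived multiplicities of the
cohomological unitary representations in its Dolbeault complex.
\end{abstract}

\maketitle

\section{Introduction}

Let $U^\C$ be a simply-connected semi-simple complex Lie group, let $\theta$ be
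the conjugation with respect to a compact real form $U$, and let $G_1$ and $G_2$
be real forms whose conjugations $\sigma_1$ and $\sigma_2$ commute with
$\theta$. We consider the action $(g_1,g_2)\cdot z=g_1zg_2^{-1}$ of
$G:=G_1\times G_2$ on $U^\C$. Our aim is to compute the $\dbar$--cohomology of
orbits and invariant domains as a representation of $G$.

In two situations holomorphic functions suffice. For $G_1=G_2=U$, Lassalle
(\cite{La}) expanded the holomorphic functions on an invariant domain into
Laurent series indexed by the irreducible representations of $U$. If $G_1=G_2$
is of Hermitian type, Ol'shanski{\u\i} (\cite{Ol}) and Stanton (\cite{Sta})
realized the holomorphic discrete series on an invariant Stein semi-group. This
is the first step in the program of Gel'fand and Gindikin (\cite{GG}), according
to which the other representations should be found on other invariant domains.

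The orbits of $G$ were described by Matsuki (\cite{Ma}). Their Levi forms were
computed by Fels and Geatti (\cite{FG}) for $G_1=G_2$ and by Miebach (\cite{Mi})
in general. These computations show that invariant Stein domains are rare
outside the two situations above, so that functions have to be replaced by
cohomology classes. In~\cite{Mi} certain domains are proved to be $q$--complete,
which bounds the degrees of their Dolbeault cohomology. This leaves open which
representations of $G_1$ and $G_2$ are coupled by the geometry, in which degrees,
and how often.

Our first main result answers this question for square integrable cohomology
wherever the action is proper. If one of the two groups has no discrete series,
the reduced cohomology vanishes. Otherwise we may assume that $G_1$ and $G_2$
share a compact Cartan subgroup $T$. A regular weight $\nu$ of $T$ is then the
Harish-Chandra parameter of discrete series representations $\pi_1(\nu)$ of
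$G_1$ and $\pi_2(\nu)$ of $G_2$. It is also a characteristic covector of the
orbit $M_z$ through $z=\exp(\eta)$, $\eta\in i\lie{t}$. Let $q_\eta(\nu)$ be the
number of negative eigenvalues of the Levi form in this direction. If the
isotropy group of $z$ is compact, with Weyl group $W_\eta$, we prove for the
square integrable Kohn--Rossi cohomology that
\begin{equation}\label{Intro1}
H^q_{(2)}(M_z)\cong\hsum_{\nu\bmod W_\eta,\ q_\eta(\nu)=q}
\pi_1(\nu)^*\otimes\pi_2(\nu)
\end{equation}
(Theorem~\ref{Orbits}). No largeness condition on $\nu$ is needed. Every
invariant domain $\Omega$ with proper action is, up to translation, a bundle over
such an orbit whose fibre is a slice $S$, and its reduced $L^2$--Dolbeault
cohomology has the Laurent expansion
\begin{equation}\label{Intro2}
H^q_{(2)}(\Omega)\cong\hsum_{\nu\bmod W_\eta}
\pi_1(\nu)^*\otimes\pi_2(\nu)\otimes H^{q-q_\eta(\nu)}(S,\C)
\end{equation}
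(Theorem~\ref{Domains}). For $G_1=G_2$ all discrete series representations occur
in this way. For $G_1\neq G_2$ the orbits couple exactly those representations
which are matched by the archimedean Jacquet--Langlands correspondence in the
general form due to Shelstad (\cite{Sh}); see Theorem~\ref{JL}.

The second main result (Theorem~\ref{Topological}) holds for every pair of real
forms and every invariant open set $\Omega$, with no assumption on the ranks, on
properness, or on the boundary. It identifies the derived multiplicity of each
cohomological unitary representation in the ordinary Dolbeault complex of
$\Omega$ with the singular cohomology of an explicit pair of spaces. For a
discrete series representation $E$, in its maximal globalization, it reads
\begin{equation}\label{Intro3}
H^q_G(\Omega,E)\cong H^{q+s}\bigl(\Omega/T,(\Omega\cap Y)/T;\C\bigr),
\end{equation}
where $Y$ is the complement of an open Bruhat cell determined by $E$, and $s$
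is an explicit shift. The continuous series are not treated in this paper.

Some special cases are classical. For $G_2=U$ and $z=e$, formula~\eqref{Intro1}
is Borel's computation of the square integrable harmonic forms on a symmetric
space with coefficients in a flat bundle (\cite{Bo}). For $\Omega=U^\C$,
Theorem~\ref{Topological} amounts to the theorem of Vogan and Zuckerman
(\cite{VZ}). The closest earlier result, on which we rely, is Schmid's theorem on
the $L^2$--cohomology of flag domains (\cite{Sc}). Other constructions relating
the representations of two real forms are Wallach's algebraic transfer
(\cite{Wa}) and Scholze's real version of non-abelian Lubin--Tate theory
(\cite{Scho}).

The proof of~\eqref{Intro1} runs as follows. Although the Kohn Laplacian of $M_z$
is not elliptic, it becomes elliptic after adding a small multiple of the Casimir
operator. This gives a Fredholm complex in each irreducible representation, whose
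cohomology does not change when $z$ moves. We push $z$ to infinity, where the CR
structure degenerates as in the compactification of De~Concini and Procesi
(\cite{DP}) and the two groups decouple. The limit is computed by Schmid's
theorem, and a parity argument shows that nothing is lost on the way back.
Formula~\eqref{Intro3} is proved independently, by a localization on flag
manifolds in the spirit of Kashiwara and Schmid (\cite{KS}).

Section~2 describes the set on which $G$ acts properly. Sections~3 and~4 treat
orbits and domains, and Section~5 contains applications.

\subsection*{Notation}

We put $K_j:=G_j\cap U$ and $K:=K_1\times K_2$. The groups $G_j$ and $K_j$ are
connected (\cite{Ste}). We identify $\lie{g}^\C$ with
$\lie{u}^\C\oplus\lie{u}^\C$ and write $\langle\cdot,\cdot\rangle$ for Killing
forms. Smooth forms are denoted by $\mc{A}^\bullet$ and Lie algebra cochains by
$\mc{C}^\bullet$. Singular cohomology has complex coefficients, and tensor
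products of Hilbert spaces are completed.

\section{The Proper Part of the $(G_1\times G_2)$--Action}

\subsection{Compact, non-compact and mixed roots}

The isotropy group $G_z$ is isomorphic to $G_2\cap z^{-1}G_1z$. The complexified
Lie algebra of the latter group is the fixed point set of
$\tau_z:=\Ad(z^{-1})\sigma_1\Ad(z)\sigma_2$. Let $U^\C_{pr}$ be the set of
points with compact isotropy group.

We speak of the \emph{equal rank case} if $\rk K_1=\rk K_2=\rk U$, and we assume
this for the rest of the section. Left translation by $u\in U$ replaces $G_1$ by
$uG_1u^{-1}$. Thus we may suppose that $K_1\cap K_2$ contains a maximal torus
$T$ of $U$. Let $\lie{a}:=i\lie{t}$, let $\Delta\subset\lie{a}^*$ be the set of
roots, and let $W$ and $W_j$ be the Weyl groups of $U$ and $K_j$. The involution
$\sigma_j\theta$ acts on the root space $\lie{u}^\C_\alpha$ by a sign
$\epsilon_j(\alpha)$.

\begin{defn}
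A root $\alpha$ is compact if $\epsilon_1(\alpha)=\epsilon_2(\alpha)=1$,
non-compact if $\epsilon_1(\alpha)=\epsilon_2(\alpha)=-1$, and mixed otherwise.
The number of mixed roots is denoted by $2m$. For $\eta\in\lie{a}$ we put
\begin{equation*}
c_\alpha(\eta):=\epsilon_1(\alpha)e^{2\alpha(\eta)}-\epsilon_2(\alpha)
\quad\text{and}\quad
\Delta(\eta):=\{\alpha\in\Delta;\ c_\alpha(\eta)=0\}.
\end{equation*}
\end{defn}

For $z=\exp(\eta)$ the automorphism $\tau_z$ acts on $\lie{u}^\C_\alpha$ by
$\epsilon_1(\alpha)\epsilon_2(\alpha)e^{-2\alpha(\eta)}$. Hence $\Delta(\eta)$,
which consists of the non-mixed roots vanishing at $\eta$, is the root system of
the isotropy algebra. By~\cite[\S3.2]{Mi} the tangent space of $M_z:=G\cdot z$,
left translated to the identity, contains $\lie{u}^\C_\alpha$ for all
$\alpha\notin\Delta(\eta)$.

\subsection{Global slices}

Let $C$ be a connected component of the complement in $\lie{a}$ of the kernels of
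the non-compact roots. For $\eta\in C$ all roots in $\Delta(\eta)$ are compact.
Let $L_\eta\subset K_1\cap K_2$ be the connected subgroup with maximal torus $T$
and root system $\Delta(\eta)$, and let $W_\eta$ be its Weyl group. We embed
$L_\eta$ diagonally into $G$. Then it is the identity component of
$G_{\exp(\eta)}$.

The group $W_1\cap W_2$ preserves the three types of roots. Therefore all
$W_\eta$, $\eta\in C$, stabilize the convex cone $C$, and they have a common fixed
point $\eta_C\in C$. We put
\begin{equation*}
L:=L_{\eta_C},\quad W_C:=W_{\eta_C},\quad S_C:=\Ad(L)C,\quad
\Omega_C:=G_1\exp(C)G_2 .
\end{equation*}
The group $L_\eta$ is the centralizer of $\eta$ in $L$. The set $S_C$ is open in
$i\lie{l}$ and star-shaped with respect to $\eta_C$.

\begin{prop}\label{Slice}
\begin{enumerate}[(1)]
\item The set $\Omega_C$ is open, and $[g,\xi]\mapsto g\cdot\exp(\xi)$ is a
diffeomorphism $G\times_LS_C\to\Omega_C$. In particular, $G$ acts properly on
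$\Omega_C$, and $G_{\exp(\eta)}=L_\eta$ for $\eta\in C$.
\item The connected components of $U^\C_{pr}$ are the sets $G_1n\exp(C)G_2$,
where $n\in\mc{N}_U(T)$ and where $C$ is a cone as above for the pair
$(n^{-1}G_1n,G_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The set $L\exp(S_C)$ is open in $L^\C$, and the root spaces not contained in
$\lie{l}^\C$ are tangent to the orbits through $\exp(C)$. So our map is a
submersion between manifolds of the same dimension. For injectivity it suffices
to show that $g\cdot\exp(\eta)=\exp(\eta')$ with $\eta,\eta'\in C$ implies
$g\in L$.

The element $g=(g_1,g_2)$ conjugates $L_\eta$ to $L_{\eta'}$. After multiplying
it by an element of $L_{\eta'}$ we may assume that it normalizes the diagonal
torus. Then $g_j\in\mc{N}_{G_j}(T)\subset K_j$. Uniqueness of the polar
decomposition gives $g_1=g_2=:k$ and $\Ad(k)\eta=\eta'$. Thus $\Ad(k)$ stabilizes
$C$ and fixes some $\eta''\in C$. We have $\sigma_1\sigma_2=\Int(x)$ for some
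$x\in T$, and $k$ commutes with $x$. The centralizer of $x\exp(\eta'')$ in $U^\C$
has the root system $\Delta(\eta'')$ and is connected by~\cite{Ste}. Hence
$k\in L^\C\cap U=L$.

(2) Let $G_z$ be compact. The automorphism $\tau_z$ is inner, say
$\tau_z=\Ad(y)$. The logarithm of the unipotent part of $y$ lies in the centre of
the fixed algebra of $\tau_z$, and this centre consists of semi-simple elements.
So $y$ is semi-simple and $G_z$ has full rank. Since the compact Cartan subgroups
of $G_j$ are conjugate, $M_z$ contains a point which normalizes $T$, that is, a
point $n\exp(\eta)$ with $n\in\mc{N}_U(T)$ and $\eta\in\lie{a}$. No non-compact
root of $(n^{-1}G_1n,G_2)$ vanishes at $\eta$, for otherwise $\lie{g}_z$ would
contain $\lie{sl}(2,\mathbb{R})$. Hence the given sets, which are open and
connected, cover $U^\C_{pr}$.

If two of them meet, we find a relation $g_1n\exp(\eta)g_2^{-1}=n'\exp(\eta')$
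with $\eta\in C$ regular and $\eta'\in C'$. Comparing isotropy algebras gives
$g_j\in\mc{N}_{K_j}(T)$. Then $n'=g_1ng_2^{-1}$ and $\eta'=\Ad(g_2)\eta$, so that
$C'=\Ad(g_2)C$ and the two sets coincide.
\end{proof}

Consequently, up to a left translation, every orbit with compact isotropy meets
some $\exp(C)$, and every invariant domain with proper action is of the form
$G\cdot\exp(S)$ with $S\subset S_C$ open and $L$--invariant.

\subsection{The index of the Levi form}

For arbitrary real forms and $z\in U^\C$ we put
\begin{equation*}
\lie{v}_z:=\bigl\{(\Ad(z)\xi,\xi);\ \xi\in\lie{u}^\C\bigr\}\subset\lie{g}^\C .
\end{equation*}
This is the kernel of the surjection $\lie{g}^\C\to T^{1,0}_zU^\C$ induced by the
action. Hence $T^{0,1}_zM_z=\lie{v}_z/\lie{g}_z^\C$.

Now let $z=\exp(\eta)$ with $\eta\in C$. We choose root vectors with
$\theta(\xi_\alpha)=-\xi_{-\alpha}$ and $[\xi_\alpha,\xi_{-\alpha}]=h_\alpha$,
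where $h_\alpha\in\lie{a}$ is dual to $\alpha$. The vectors
$Z_\alpha:=(e^{\alpha(\eta)}\xi_\alpha,\xi_\alpha)$, $\alpha\notin\Delta(\eta)$,
give a basis of $T^{0,1}_zM_z$, and
\begin{equation*}
[\overline{Z}_\alpha,Z_\alpha]=
\bigl(\epsilon_1(\alpha)e^{2\alpha(\eta)}h_\alpha,\,\epsilon_2(\alpha)h_\alpha\bigr).
\end{equation*}
For $\nu\in\lie{a}^*$ the covector $(\nu,-\nu)$, extended by zero on the root
spaces, annihilates $\lie{v}_z+\overline{\lie{v}}_z$. The corresponding scalar
Levi form is diagonal with entries $c_\alpha(\eta)\langle\nu,\alpha\rangle$
(compare~\cite[\S3.4]{Mi}). If $\nu$ is regular, the number of negative entries is
\begin{equation}\label{Index}
\begin{split}
q_\eta(\nu)=m&+2\,\#\{\alpha\text{ compact};\ \alpha(\eta)>0,\
\langle\nu,\alpha\rangle<0\}\\
&+2\,\#\{\alpha\text{ non-compact};\ \alpha(\eta)>0,\
\langle\nu,\alpha\rangle>0\}.
\end{split}
\end{equation}
The function $q_\eta$ is $W_\eta$--invariant. We write $q_C:=q_{\eta_C}$.

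\section{Cohomology of Orbits}

\subsection{Preliminaries from representation theory}\label{Prelim}

Let $(\pi,\mc{H})$ be a unitary representation of $G$. We write $\mc{H}^s$,
$s\in\mathbb{Z}$, for its Sobolev spaces and $\mc{H}^\infty$ for its smooth
vectors. Elements of $\lie{g}$ map $\mc{H}^{s+1}$ to $\mc{H}^s$, and for every
basis $(X_i)$ of $\lie{g}$ the operator $1-\sum\pi(X_i)^2$ is an isomorphism
$\mc{H}^{s+2}\to\mc{H}^s$ (\cite{Ne}, \cite{Go}). If $\pi$ is irreducible, then
the inclusions $\mc{H}^{s+1}\subset\mc{H}^s$ are compact, because each $K$--type
has finite multiplicity and the Casimir operator is a scalar.

Let $\Cas_j$ be the Casimir operator of $G_j$ and put $Q:=\Cas_1-\Cas_2$. These
operators are essentially self-adjoint, and their spectral projections commute
with $G$. By Harish-Chandra's Plancherel theorem (\cite{HC}), $\Cas_j$ has no
eigenvectors in the orthogonal complement of the discrete series in $L^2(G_j)$. A
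product of two measures charges the diagonal only at common atoms. Therefore
\begin{equation}\label{Kernel}
\ker\bigl(Q|_{L^2(G)}\bigr)\subset\hsum_\Pi\ \Pi\otimes\Pi^*,
\end{equation}
where $\Pi$ runs through the discrete series of $G$. Here left translations act
on $\Pi$ and right translations on $\Pi^*$.

The discrete series of $G$ is non-empty exactly in the equal rank case. In this
case let $\Lambda$ be the set of regular elements in the weight lattice of $T$.
The discrete series of $G_j$ consists of the representations $\pi_j(\nu)$ with
Harish-Chandra parameter $\nu\in\Lambda$, taken modulo $W_j$, and we have
$\pi_j(\nu)^*=\pi_j(-\nu)$. If $G_j$ is compact, then $\pi_j(\nu)$ is the
irreducible representation with infinitesimal character $\nu$. We need the
following result (\cite[Theorems~3.1 and~4.1]{Sc}; see also~\cite{MR}).

\begin{thm}[Schmid]\label{Schmid}
Let $G'$ be a connected linear semi-simple group with compact Cartan subgroup
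$T'$, contained in a maximal compact subgroup $K'$. Fix a positive system with
half sum $\rho$ and nilpotent algebra $\lie{n}$. Put $\epsilon(\alpha)=1$ for the
roots of $K'$ and $\epsilon(\alpha)=-1$ for the others. Let $\pi(\lambda)$ belong
to the discrete series. The space of harmonic cochains of $T'$--weight $\nu-\rho$
in $\mc{C}^q(\lie{n},\pi(\lambda)^\infty)$ is one-dimensional if
\begin{equation*}
\nu\in W_{K'}\lambda\quad\text{and}\quad
q=\#\{\alpha>0;\ \epsilon(\alpha)\langle\nu,\alpha\rangle<0\},
\end{equation*}
and it is zero otherwise.
\end{thm}

We also use Cartan's formalism of equivariant cohomology (\cite{GS}). Let $L$ be
a compact connected group with maximal torus $T$. An $L$--complex is a complex
$A^\bullet$ in non-negative degrees with an $L$--action and contractions
$\iota_\xi$, $\xi\in\lie{l}$, satisfying Cartan's identities. In our examples the
action is smooth and can be averaged. The equivariant cohomology $H_L(A)$ has the
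following properties.
\begin{enumerate}[(a)]
\item If $A$ is a module over an algebra of forms which contains a connection
form, then $H_L(A)$ is the cohomology of the basic subcomplex. For Lie algebra
cochains it is the relative Lie algebra cohomology.
\item A quasi-isomorphism of $L$--complexes induces an isomorphism on $H_L$.
\item We have $H_T(A)\cong H_L(A)\otimes H(L/T)$ as graded vector spaces.
\end{enumerate}

\subsection{Hodge theory in a unitary representation}

\begin{defn}
A complex subalgebra $\lie{v}\subset\lie{g}^\C$ is called definite if the Killing
form is negative definite on $\lie{g}\cap\lie{v}^\perp$.
\end{defn}

We have $\lie{g}\cap\lie{v}_z^\perp=\{(\Ad(z)\xi,-\xi);\
\xi\in\lie{g}_2\cap\Ad(z^{-1})\lie{g}_1\}$. Hence $\lie{v}_z$ is definite for all
$z\in U^\C_{pr}$.

Let $\lie{v}$ be definite, and let $L'\subset G$ be a compact subgroup, possibly
trivial, which normalizes $\lie{v}$ and satisfies $\lie{l}'\subset\lie{v}$. An
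$L'$--invariant Hermitian product on $\lie{v}$ determines the Laplacian
$\Box=dd^*+d^*d$ of the complex $\mc{C}^\bullet(\lie{v},L';\mc{H}^\infty)$. Let
$\mc{C}_s$ denote the space of relative cochains with values in $\mc{H}^s$. The
use of the Casimir operator in the next lemma is modelled on~\cite{Sc}.

\begin{lem}\label{Hodge}
\begin{enumerate}[(1)]
\item If $\Cas_1$ and $\Cas_2$ are bounded on $\mc{H}$, then every eigenvector of
$\Box$ in $\mc{C}_s$ has values in $\mc{H}^\infty$.
\item If $\mc{H}$ is irreducible, then $\Box$ with domain $\mc{C}_2$ is
self-adjoint and has compact resolvent. For $\zeta$ outside its spectrum,
$\Box-\zeta\colon\mc{C}_{s+2}\to\mc{C}_s$ is an isomorphism for all $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(Z_a)$ be an orthonormal basis of the orthogonal complement of
$(\lie{l}')^\C$ in $\lie{v}$, and let $(Z^a)$ be the dual basis. Up to a constant
matrix we have $d=\sum Z^a\wedge\pi(Z_a)$. Hence $\Box=\sum\pi(Z_a)^*\pi(Z_a)$
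modulo terms of order at most one. The Casimir operator of $L'$ acts on relative
cochains by a constant matrix, so we may let $Z_a$ run through an orthonormal
basis of $\lie{v}$.

The principal symbol $X\mapsto\sum|\langle X,Z_a\rangle|^2$ is a semi-definite
quadratic form on $\lie{g}\cong\lie{g}^*$ with null space
$\lie{g}\cap\lie{v}^\perp$. The symbol of $\Cas_1+\Cas_2$ is
$-\langle X,X\rangle$, which is positive definite on this null space. For small
$\varepsilon>0$ the symbol of $\Box+\varepsilon(\Cas_1+\Cas_2)$ is therefore
positive definite. This means that
\begin{equation*}
\Box=1-\sum\pi(X_i)^2+R
\end{equation*}
for some basis $(X_i)$ of $\lie{g}$, where $R$ is the sum of a first order
operator and of $-\varepsilon(\Cas_1+\Cas_2)$. Under our assumptions
$R\colon\mc{C}_{s+1}\to\mc{C}_s$ is bounded, and (1) follows by induction on $s$.

If $\mc{H}$ is irreducible, then $R\colon\mc{C}_{s+2}\to\mc{C}_s$ is compact. So
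$\Box-\zeta$ is a Fredholm operator of index zero, and by (1) its kernel does not
depend on $s$. Since $\Box$ is symmetric, (2) follows.
\end{proof}

The lemma reduces families of such complexes to finite-dimensional ones. Let
$\mc{H}$ be irreducible, and let $\lie{v}_t$ and its Hermitian product depend
continuously, respectively smoothly, on a parameter $t$, with $L'$ fixed. Suppose
that $r>0$ is not an eigenvalue of $\Box_{t_0}$. For $t$ near $t_0$ the
projections
\begin{equation}\label{Riesz}
P_t:=\frac{1}{2\pi i}\int_{|\zeta|=r}(\zeta-\Box_t)^{-1}d\zeta
\end{equation}
commute with $d_t$ and have constant finite rank in each degree. The subcomplex
$\ker P_t$ is contracted by $d_t^*(\Box_t+P_t)^{-1}$. By Lemma~\ref{Hodge}(2)
these operators are defined on every $\mc{C}_s$ for $t$ in one and the same
neighbourhood of $t_0$. They depend continuously, respectively smoothly, on $t$,
because inversion of bounded operators does.

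\subsection{Moving the orbit}

We return to the equal rank case. Let $S\subset S_C$ be open and $L$--invariant,
let $\Omega:=G\cdot\exp(S)$, and consider the principal $L$--bundle
\begin{equation*}
\psi\colon G\times S\to\Omega,\qquad\psi(g,\xi):=g\cdot\exp(\xi).
\end{equation*}
The inverse image $\mc{V}$ of $T^{0,1}\Omega$ under $d\psi$ is a $G$--invariant
involutive subbundle of the complexified tangent bundle. Let $\mc{B}^\bullet(S)$
be the complex of smooth $G$--invariant $\mc{H}$--valued sections of
$\bigwedge^\bullet\mc{V}^*$. Such a section is determined by its restriction to
$\{e\}\times S$, which is smooth with values in $\mc{H}^\infty$. This is an
$L$--complex, and its basic subcomplex is the complex
$\mc{A}^{0,\bullet}(\Omega,\mc{H})^G$ of invariant $\mc{H}$--valued forms. We
denote the cohomology of the latter by $H^q(\Omega,\mc{H})$. Since $\psi$ has a
$G$--invariant connection, we have $H(\Omega,\mc{H})=H_L(\mc{B}(S))$.

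\begin{prop}\label{Constancy}
Let $\mc{H}$ be irreducible.
\begin{enumerate}[(1)]
\item For every $\xi\in S_C$ the restriction
$\mc{B}^\bullet(S_C)\to\mc{C}^\bullet(\lie{v}_{\exp(\xi)},\mc{H}^\infty)$ is a
quasi-isomorphism.
\item The product map $H(S)\otimes H(\mc{B}(S_C))\to H(\mc{B}(S))$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\lie{g}^\C$ maps onto $T^{1,0}U^\C$, we have exact sequences
\begin{equation*}
0\to\lie{v}_{\exp(\xi)}\to\mc{V}_{(e,\xi)}\to T^\C_\xi S\to0 .
\end{equation*}
We filter $\mc{B}^\bullet(S)$ by the powers of the ideal generated by
$\mc{A}^1(S)$. The associated graded complex consists of the forms on $S$ with
values in the family $\mc{C}^\bullet(\lie{v}_{\exp(\xi)},\mc{H}^\infty)$, equipped
with the fibrewise differential $d_\xi$.

Choose a smooth splitting of the above sequences, so that vector fields on $S$
lift to invariant sections of $\mc{V}$. The Lie derivatives along these lifts
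define a connection $\nabla$ on our family of complexes, and $\nabla$ commutes
with the fibrewise differential. Locally on $S$ the projections~\eqref{Riesz}
split the family into a smoothly contractible complex and a complex of vector
bundles of finite rank. On the latter, $P\nabla P$ is a connection which commutes
with $d_\xi$. Parallel transport shows that $d_\xi$ has locally constant rank on
it.

Consequently, the spaces $H^q(\lie{v}_{\exp(\xi)},\mc{H}^\infty)$ form a smooth
vector bundle $\mc{E}^q$ of finite rank. By a partition of unity, the spectral
sequence of our filtration has $E_1^{p,q}=\mc{A}^p(S,\mc{E}^q)$. The differential
$d_1$ obeys the Leibniz rule and is therefore given by a flat connection. Since
$S_C$ is contractible, the flat bundle $\mc{E}^q$ is trivial, and
\begin{equation*}
E_2^{p,q}=H^p(S)\otimes H^0(S_C,\mc{E}^q),
\end{equation*}
where the second factor is the space of parallel sections. For $S=S_C$ this
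proves (1). For general $S$, choose cocycles representing a basis of
$H(\mc{B}(S_C))$. Multiplication gives a morphism of filtered complexes
$\mc{A}^\bullet(S)\otimes H(\mc{B}(S_C))\to\mc{B}^\bullet(S)$ which is bijective
on $E_2$. This proves (2).
\end{proof}

\begin{prop}\label{Multiplicity}
Let $\mc{H}=\pi_1(\lambda_1)\otimes\pi_2(\lambda_2)^*$ and $z=\exp(\eta)$ with
$\eta\in C$. Then $\dim H^q(\lie{v}_z,L_\eta;\mc{H}^\infty)$ is the number of
$W_\eta$--orbits in $W_1\lambda_1\cap W_2\lambda_2$ on which $q_\eta$ takes the
value $q$.
\end{prop}

\begin{proof}
The restriction map in Proposition~\ref{Constancy}(1) at a point of $C$ is a
morphism of $T$--complexes. By (a) and (b) the graded space
$H(\lie{v}_{\exp(\eta)},T;\mc{H}^\infty)$ is therefore independent of $\eta\in C$.

Suppose first that $\eta$ is regular, so that $L_\eta=T$. We order the roots by
$\eta$, and we let $\lie{n}$ and $\lie{n}^-$ be the sums of the positive and of
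the negative root spaces. The algebra $\lie{v}_t:=\lie{v}_{\exp(t\eta)}$ is
spanned by the diagonal copy of $\lie{t}^\C$ and the vectors
\begin{equation*}
(\xi_\alpha,\,e^{-t\alpha(\eta)}\xi_\alpha),\qquad
(e^{-t\alpha(\eta)}\xi_{-\alpha},\,\xi_{-\alpha}),\qquad\alpha>0,
\end{equation*}
which we declare to be orthonormal. This family extends continuously to
$t=\infty$, where it becomes the sum $\lie{v}_\infty$ of the diagonal
$\lie{t}^\C$ and $\lie{n}\oplus\lie{n}^-$. Each $\sigma_j$ interchanges $\lie{n}$
and $\lie{n}^-$. Hence
$\lie{g}\cap\lie{v}_\infty^\perp\subset\lie{t}\oplus\lie{t}$, and
$\lie{v}_\infty$ is definite.

The complex $\mc{C}^\bullet(\lie{v}_\infty,T;\mc{H}^\infty)$ is the part of
$\mc{C}^\bullet(\lie{n}\oplus\lie{n}^-,\mc{H}^\infty)$ fixed by the diagonal
torus. Its harmonic space is finite-dimensional and stable under $T\times T$,
hence a sum of weight spaces. We apply Theorem~\ref{Schmid} to $G$, to
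$\lie{n}\oplus\lie{n}^-$ and to the parameter $(\lambda_1,-\lambda_2)$. The
harmonic weights are $(\nu_1-\rho,\rho-\nu_2)$ with $\nu_j\in W_j\lambda_j$. Such
a weight is trivial on the diagonal if and only if $\nu_1=\nu_2=:\nu$, and then it
occurs once, in the degree
\begin{equation*}
\sum_{j=1}^2\#\{\alpha>0;\ \epsilon_j(\alpha)\langle\nu,\alpha\rangle<0\}
=q_\eta(\nu).
\end{equation*}
By~\eqref{Index} all these degrees are congruent to $m$ modulo $2$. Now take
$t_0=\infty$ in~\eqref{Riesz}, with $r$ smaller than the positive eigenvalues of
$\Box_\infty$. For large $t$ the image of $P_t$ has the same graded dimension as
$\ker\Box_\infty$. It is concentrated in degrees of one parity, so $d_t$ vanishes
on it. This proves the claim for $t\eta$, and hence for $\eta$.

For arbitrary $\eta\in C$ choose a regular element $\eta'$ close to $\eta$. The
numbers $c_\alpha(\eta)$ and $c_\alpha(\eta')$ have the same sign for
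$\alpha\notin\Delta(\eta)$. Therefore
\begin{equation*}
q_{\eta'}(\nu)=q_\eta(\nu)+2\,\#\{\alpha\in\Delta(\eta);\ \alpha(\eta')>0,\
\langle\nu,\alpha\rangle<0\}.
\end{equation*}
It follows that $\sum_{w\in W_\eta}x^{q_{\eta'}(w\nu)}=x^{q_\eta(\nu)}p(x)$, where
$p(x)=\sum_{w\in W_\eta}x^{2\ell(w)}$ is the Poincar\'e polynomial of $L_\eta/T$.
So the Poincar\'e polynomial of $H(\lie{v}_z,T;\mc{H}^\infty)$ is
$p(x)\sum x^{q_\eta(\nu)}$, the sum being taken over the $W_\eta$--orbits in
$W_1\lambda_1\cap W_2\lambda_2$. By (c) it remains to divide by $p(x)$.
\end{proof}

\subsection{The harmonic forms of an orbit}

Let $G_1$ and $G_2$ be arbitrary and let $z\in U^\C_{pr}$. We fix an invariant
Hermitian metric on $T^{0,1}M_z$ and an invariant measure on $M_z$. By
$H^q_{(2)}(M_z)$ we denote the Hilbert space of square integrable $(0,q)$--forms
which are annihilated, as distributions, by the Kohn Laplacian.

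\begin{thm}\label{Orbits}
If $G_1$ or $G_2$ has no discrete series, then $H^q_{(2)}(M_z)=0$ for all
$z\in U^\C_{pr}$ and all $q$. In the equal rank case let $z=\exp(\eta)$ with
$\eta\in C$. Then there is an isomorphism of unitary representations
\begin{equation*}
H^q_{(2)}(M_z)\cong\hsum_{\nu\in\Lambda/W_\eta,\ q_\eta(\nu)=q}
\pi_1(\nu)^*\otimes\pi_2(\nu).
\end{equation*}
\end{thm}

\begin{proof}
Pulling forms back to $G$ identifies square integrable forms with cochains of
$(\lie{v}_z,G_z)$ with values in the right regular representation $L^2(G)$. The
Kohn Laplacian becomes $\Box$.

We recall the homotopy behind Wigner's lemma (compare~\cite[II.2]{BW}). Let
$(\xi_i)$ and $(\xi^i)$ be dual bases of $\lie{u}^\C$, and put
\begin{equation*}
A_i:=(\Ad(z)\xi_i,-\xi_i),\qquad B^i:=(\Ad(z)\xi^i,\xi^i)\in\lie{v}_z,\qquad
h:=\sum\pi(A_i)\,\iota_{B^i}.
\end{equation*}
The tensor $\sum A_i\otimes B^i$ is invariant under $\lie{v}_z$ and $G_z$. Hence
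$h$ preserves relative cochains, and Cartan's formula gives
$dh+hd=\sum\pi(A_iB^i)=Q$.

The spectral projections of $\Cas_1$ and $\Cas_2$ preserve the space of harmonic
forms. Let $u$ be harmonic with bounded spectral support. By
Lemma~\ref{Hodge}(1) it is smooth, so $du=d^*u=0$. Then $Qu=dhu$ is harmonic and
exact, hence zero. It follows that all harmonic forms have coefficients in
$\ker Q$. By~\eqref{Kernel} and Lemma~\ref{Hodge}(2) we obtain
\begin{equation*}
H^q_{(2)}(M_z)\cong\hsum_\Pi\ \Pi\otimes
H^q\bigl(\lie{v}_z,G_z;(\Pi^*)^\infty\bigr).
\end{equation*}
This sum is empty unless we are in the equal rank case. In that case we have
$G_z=L_\eta$, and Proposition~\ref{Multiplicity} gives the multiplicities.
\end{proof}

\section{Cohomology of Invariant Domains}

\subsection{Domains with proper action}

Let $\Omega\subset U^\C$ be an invariant domain on which $G$ acts properly, and
choose an invariant Hermitian metric on it. Let $\mc{A}^{0,q}_{(2)}(\Omega)$ be
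the Fr\'echet space of smooth $(0,q)$--forms whose covariant derivatives of all
orders are square integrable over $G\cdot A$ for every compact set
$A\subset\Omega$. It does not depend on the metric. We define
$H^q_{(2)}(\Omega)$ as the quotient of $\ker\dbar$ by the closure of the image of
$\dbar$ in this complex. For compact $G$ this is the reduced Dolbeault cohomology.

By Sobolev's lemma the map $u\mapsto(g\mapsto g^*u)$ is an isomorphism of
Fr\'echet complexes
\begin{equation}\label{Regular}
\mc{A}^{0,\bullet}_{(2)}(\Omega)\cong
\mc{A}^{0,\bullet}\bigl(\Omega,L^2(G)\bigr)^G,
\end{equation}
where $L^2(G)$ is the right regular representation. For $\Pi$ in the discrete
series, pairing a $\Pi^*$--valued form with a vector of $\Pi$ gives an equivariant
map $\Pi\otimes H^q(\Omega,\Pi^*)\to H^q_{(2)}(\Omega)$. We write
$H^q_{(2)}(\Omega)\cong\hsum\Pi\otimes M_\Pi$ if $H^q(\Omega,\Pi^*)\cong M_\Pi$
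for all $\Pi$ and if the direct sum of these maps is injective with dense image.

\begin{thm}\label{Domains}
If $G_1$ or $G_2$ has no discrete series, then $H^q_{(2)}(\Omega)=0$ for all $q$.
In the equal rank case let $\Omega=G\cdot\exp(S)$, where $S\subset S_C$ is open
and $L$--invariant. Then
\begin{equation*}
H^q_{(2)}(\Omega)\cong\hsum_{\nu\in\Lambda/W_C}
\pi_1(\nu)^*\otimes\pi_2(\nu)\otimes H^{q-q_C(\nu)}(S).
\end{equation*}
\end{thm}

By Proposition~\ref{Slice} this covers every invariant domain with proper action.
The proof uses two lemmas.

\begin{lem}\label{Wigner}
For every unitary representation $\mc{H}$ the operator $Q$ is homotopic to zero
on $\mc{A}^{0,\bullet}(\Omega,\mc{H})^G$.
\end{lem}

\begin{proof}
On invariant forms $\Cas_j$ acts as $\sum\mathsf{L}_{X_i}\mathsf{L}_{X^i}$, where
$(X_i)$ and $(X^i)$ are dual bases of $\lie{g}_j$ and $\mathsf{L}$ is the Lie
derivative. We decompose $\mathsf{L}_X=\mathsf{L}'_X+\mathsf{L}''_X$ according to
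the holomorphic and the anti-holomorphic part of the vector field of $X$. Then
$\mathsf{L}''_X=\dbar\iota''_X+\iota''_X\dbar$, where $\iota''_X$ is contraction
with the anti-holomorphic part. Moreover, $\mathsf{L}'_X$ commutes with $\dbar$
and with all $\iota''_{X'}$. Hence
\begin{equation*}
\Cas_j=\sum\mathsf{L}'_{X_i}\mathsf{L}'_{X^i}+\dbar h_j+h_j\dbar,\qquad
h_j:=\sum(2\mathsf{L}'_{X_i}+\mathsf{L}''_{X_i})\,\iota''_{X^i},
\end{equation*}
and $h_j$ is $G$--invariant. For $j=1$ and $j=2$ the first term is the same
operator, namely the bi-invariant holomorphic Casimir operator of $U^\C$.
\end{proof}

\begin{lem}\label{LerayHirsch}
In the equal rank case let $\Omega=G\cdot\exp(S)$ and $z=\exp(\eta_C)$. If
$\mc{H}$ is irreducible, then $H(\Omega,\mc{H})$ is Hausdorff, and it is
isomorphic to $H(S)\otimes H(\lie{v}_z,L;\mc{H}^\infty)$ as a graded vector space.
\end{lem}

\begin{proof}
Since $L$ fixes $\eta_C$, Proposition~\ref{Constancy}(1) together with (a) and (b)
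gives $H(\Omega_C,\mc{H})\cong H(\lie{v}_z,L;\mc{H}^\infty)$.

Next we show that $H_L(S)\to H(S)$ is surjective. Put $\omega:=S\cap\lie{a}$. The
map $(L/T)\times_{W_C}\omega\to S$ is proper and equivariant. Its fibres
$L_\eta/\mc{N}_{L_\eta}(T)$ have the rational cohomology of a point. Hence
$H_L(S)\to H(S)$ is the $W_C$--invariant part of
\begin{equation*}
H(BT)\otimes H(\omega)\to H(L/T)\otimes H(\omega),
\end{equation*}
which is surjective by Borel's description of $H(L/T)$.

The Chern--Weil construction for an invariant connection on $\psi$ now yields
closed $G$--invariant forms $b_i$ on $\Omega$ whose restrictions to $\exp(S)$
represent a homogeneous basis $(\beta_i)$ of $H(S)$. Consider the morphism of
$L$--complexes
\begin{equation*}
\bigoplus_i\mc{B}^{\bullet-\deg b_i}(S_C)\to\mc{B}^\bullet(S),\qquad
(u_i)\mapsto\sum u_i\wedge\psi^*b_i .
\end{equation*}
The cohomology of the invariant forms on $G\times S$ is $H(\lie{g})\otimes H(S)$.
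In it the class of $\psi^*b_i$ equals $1\otimes\beta_i$ plus terms of smaller
degree in $H(S)$. So in cohomology our morphism is the bijection of
Proposition~\ref{Constancy}(2), up to signs and a unipotent triangular map. By (a)
and (b) we conclude that $H(\Omega,\mc{H})$ is the direct sum of the spaces
$H(\Omega_C,\mc{H})\wedge b_i$, each of which is a shifted copy of
$H(\Omega_C,\mc{H})$.

If $S$ has finite Betti numbers, then this cohomology of a Fr\'echet complex is
finite-dimensional and hence Hausdorff. In general, a non-zero class involves only
finitely many $b_i$. The corresponding $\beta_i$ remain independent on a large
regular sublevel set $S'$ of an invariant exhaustion function of $S$. So the class
has non-zero restriction to the Hausdorff space $H(G\cdot\exp(S'),\mc{H})$, and
it does not lie in the closure of zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Domains}]
Bounded operators on $L^2(G)$ which commute with right translations act on the
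complex~\eqref{Regular}. If a sequence of such projections converges strongly on
$L^2(G)$, then it converges on each form in the Fr\'echet topology.

Let $u$ be a closed form with values in $(\ker Q)^\perp$. It is the limit of its
spectral components $u_\varepsilon$ belonging to $|Q|\geq\varepsilon$. Each
$u_\varepsilon=Q(Q^{-1}u_\varepsilon)$ is exact by Lemma~\ref{Wigner}. In view
of~\eqref{Kernel}, only the discrete part of $L^2(G)$ contributes to
$H^q_{(2)}(\Omega)$. This proves the first assertion.

The discrete part is the Hilbert sum of the right invariant subspaces
$v\otimes\Pi^*$, where $v$ runs through any orthonormal basis of $\Pi$. Each of
them gives a direct summand of~\eqref{Regular} whose cohomology
$H^q(\Omega,\Pi^*)$ is Hausdorff. Hence
$\bigoplus\Pi\otimes H^q(\Omega,\Pi^*)\to H^q_{(2)}(\Omega)$ is injective with
dense image. The multiplicities are given by Lemma~\ref{LerayHirsch} and
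Proposition~\ref{Multiplicity}.
\end{proof}

\subsection{Arbitrary invariant domains}

In this subsection $G_1$ and $G_2$ are arbitrary, and $\Omega\subset U^\C$ is any
invariant open set. There need not be an invariant metric, so we measure
multiplicities in the ordinary Dolbeault complex.

\begin{defn}
Let $E$ be a smooth Fr\'echet representation of $G$. We denote by
$H^q_G(\Omega,E)$ the total cohomology of the double complex
$\mc{C}^\bullet\bigl(\lie{g},K;\mc{A}^{0,\bullet}(\Omega,E)\bigr)$.
\end{defn}

The space $H^0_G(\Omega,E)$ consists of the equivariant holomorphic maps
$\Omega\to E$. For Stein $\Omega$ we have
$H^q_G(\Omega,E)=H^q(\lie{g},K;\mc{O}(\Omega,E))$. For proper actions van Est's
theorem identifies $H^q_G(\Omega,\mc{H}^\infty)$ with the multiplicity space
$H^q(\Omega,\mc{H})$ used above. Thus $H_G(\Omega,E)$ is the multiplicity, in the
derived sense, of the dual of $E$ in the Dolbeault complex.

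Let $X$ be the manifold of Borel subalgebras of $\lie{u}^\C$, and let $F$ be an
irreducible finite-dimensional representation of $U^\C$. Let $\mc{L}_F\to X$ be
the line bundle whose fibre at $\lie{b}$ is
$F^{\lie{n}}\otimes\bigwedge^{\mathrm{top}}\lie{n}$, where $\lie{n}$ is the
nilradical of $\lie{b}$. We put $\mc{L}:=\mc{L}_F\boxtimes\mc{L}_{F^*}$. For
$j=1,2$ let $\lie{q}_j\subset\lie{u}^\C$ be the parabolic subalgebra defined by an
element of $i\lie{k}_j$, and let $\lie{r}_j$ be its nilradical. Let $V_j\subset X$
be the inverse image of the open orbit $G_j\cdot\lie{q}_j$ in the corresponding
partial flag manifold. We put
\begin{equation*}
V:=V_1\times V_2,\qquad
s:=\sum_{j=1}^2\bigl(\dim_\C K_j\cdot\lie{q}_j+\dim_\C X-\dim_\C\lie{r}_j\bigr),
\qquad E:=H^s(V,\mc{L}).
\end{equation*}

\begin{thm}[Schmid, Wong]\label{Wong}
The Dolbeault complex $\mc{A}^{0,\bullet}(V,\mc{L})$ has closed differentials, and
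its cohomology is concentrated in degree $s$. The space $E$ is the maximal
globalization of the module cohomologically induced from the
$(\lie{q}_1\oplus\lie{q}_2)$--module $F^{\lie{r}_1}\otimes(F^*)^{\lie{r}_2}$.
\end{thm}

By the Borel--Weil theorem, integration over the compact fibres of
$V_j\to G_j\cdot\lie{q}_j$ is a continuous quasi-isomorphism. This reduces the
statement to the main theorem of~\cite{Wo} and the vanishing theorem for
cohomological induction in the good range (\cite{KV}). By~\cite{SR}, every
irreducible unitary representation of $G$ with the infinitesimal character of
$F\otimes F^*$ has the same Harish-Chandra module as some $E$. If the
infinitesimal characters of the two factors of a representation are not dual to
each other, then its groups $H_G^q$ vanish, by the proof of Lemma~\ref{Wigner}
applied to a suitable element of the centre of the enveloping algebra. So the
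spaces $E$ account for all cohomological unitary representations.

We consider
\begin{equation*}
Z:=\Omega\times V_1\times V_2\quad\text{and}\quad
Z^\infty:=\bigl\{(z,\lie{b}_1,\lie{b}_2)\in Z;\
\lie{b}_1+\Ad(z)\lie{b}_2\neq\lie{u}^\C\bigr\}.
\end{equation*}
Fix an Iwasawa decomposition $U^\C=UAN$, and let $T^\C$ be the Cartan subgroup
containing $A$. Pulling back $U^\C/N\to U^\C/AN\to X$ along the projection
$Z\to V_1$, we obtain $G$--equivariant bundles $\wh{Z}\to\wt{Z}\to Z$. The first
space is a holomorphic principal $T^\C$--bundle over $Z$, and the second is a
compact torus bundle. Let $\wt{Z}^\infty\subset\wt{Z}$ be the inverse image of
$Z^\infty$. Since $K_1$ acts freely on $U^\C/AN$ and $K_2$ acts freely on
$\Omega$, the group $K$ acts freely on $\wt{Z}$.

\begin{thm}\label{Topological}
For every invariant open set $\Omega\subset U^\C$ and every $q$ we have
\begin{equation*}
H^q_G(\Omega,E)\cong H^{q+s}\bigl(\wt{Z}/K,\,\wt{Z}^\infty/K\bigr),
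\end{equation*}
compatibly with restriction to invariant open subsets. In particular, these
spaces do not depend on $F$, and they are finite-dimensional if $\Omega$ is
semi-algebraic.
\end{thm}

We pull $\mc{L}$ back to $Z$. The main point is the following local statement. Its
proof uses a homotopy of Euler type, a device familiar from splitting theorems for
Lie algebroids (\cite{BLM}).

\begin{lem}\label{LocalVanishing}
For every $p\in Z^\infty$ the complex
$\mc{C}^\bullet\bigl(\lie{g}^\C,\mc{O}(\mc{L})_p\bigr)$ is exact.
\end{lem}

\begin{proof}
The statement is invariant under the action of $U^\C\times U^\C$ on
$U^\C\times X\times X$. So we may assume $p=(e,\lie{b}_1,\lie{b}_2)$. Let
$\lie{n}_j$ be the nilradical of $\lie{b}_j$. The isotropy algebra of $p$ is the
diagonal copy of
$\lie{s}:=\lie{b}_1\cap\lie{b}_2=\lie{h}\oplus(\lie{n}_1\cap\lie{n}_2)$, where
$\lie{h}$ is a Cartan subalgebra. The conormal space of the orbit at $p$ is
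$\lie{n}_1\cap\lie{n}_2$.

We order the roots of $\lie{h}$ by $\lie{b}_1$ and choose $h\in\lie{h}$ on which
all positive roots are positive. Let $\lambda-\rho$ be the highest weight of $F$,
so that $\lambda$ is regular and dominant. The algebra $\lie{b}_2$ is the image of
the opposite of $\lie{b}_1$ under an element $w\neq e$ of the Weyl group. The
weight of the fibre $\mc{L}_p$ is $(\lambda-w\lambda)+(\rho-w\rho)$, and
$\rho-w\rho$ is the sum of the roots of $\lie{n}_1\cap\lie{n}_2$. Hence all
eigenvalues of $h$ on $\bigwedge^\bullet\lie{s}^*\otimes\mc{L}_p$ are at least
$(\lambda-w\lambda)(h)>0$.

Choose an $h$--stable complement $\lie{m}$ of $\lie{s}$ in $\lie{g}^\C$ with basis
$(\xi_i)$. Choose holomorphic germs $y_i$ with $y_i(p)=0$ and
$(\xi_ky_i)(p)=\delta_{ik}$. For $R>0$ put
$\iota:=\iota_h+R\sum y_i\iota_{\xi_i}$. Then
\begin{equation*}
D:=d\iota+\iota d=\mathsf{L}_h+R\sum\bigl(y_i\mathsf{L}_{\xi_i}
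+dy_i\wedge\iota_{\xi_i}\bigr),
\end{equation*}
where $\mathsf{L}$ is the action of $\lie{g}^\C$ on cochains and $d$ is the Lie
algebra differential. In a trivialization of $\mc{L}$ we have $D=v+M$, with a
holomorphic vector field $v$ vanishing at $p$ and a holomorphic matrix function
$M$.

The linear part of $v$ preserves the conormal space and acts on it as $h$. On the
quotient of the cotangent space by the conormal space it acts as $h+R$. The matrix
$M(p)$ acts on
$\bigwedge^k\lie{m}^*\otimes\bigwedge^\bullet\lie{s}^*\otimes\mc{L}_p$ as $h+kR$.
For large $R$ all these eigenvalues are positive. Then $p$ has arbitrarily small
neighbourhoods which the flow of $-v$ contracts into themselves and on which
$e^{-tD}$ decays exponentially in the supremum norm. Thus
$\int_0^\infty e^{-tD}dt$ inverts $D$ on germs. A complex with an automorphism
homotopic to zero is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Topological}]
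Let $\mc{K}^\bullet$ be the total complex of the sheaves
$\mc{C}^\bullet(\lie{g},\mc{A}^{0,\bullet}_Z(\mc{L}))$. Its global sections form a
$K$--complex. By Theorem~\ref{Wong} and truncation in degree $s$, the complex
$\mc{A}^{0,\bullet}(V,\mc{L})$ is joined to $E[-s]$ by continuous equivariant
quasi-isomorphisms of Fr\'echet complexes. The completed tensor product with the
nuclear space $\mc{A}^{0,r}(\Omega)$ is exact, and so is the passage to
$K$--invariants. By (a) we obtain
\begin{equation}\label{FirstStep}
H^q_G(\Omega,E)\cong H^{q+s}_K\bigl(\mc{K}^\bullet(Z)\bigr).
\end{equation}

For a sheaf $\mc{F}$ on $Z$ let $\mc{F}_!$ be the subsheaf of sections which
vanish near $Z^\infty$. By the Dolbeault lemma and Lemma~\ref{LocalVanishing} the
inclusion $\mc{K}^\bullet_!\subset\mc{K}^\bullet$ is a quasi-isomorphism.

We regard the de Rham complexes $\mc{A}^\bullet_{\wh{Z}}$ and
$\mc{A}^\bullet_{\wt{Z}}$ as complexes of sheaves on $Z$ by taking direct images.
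Let $\mc{D}^\bullet\subset\mc{A}^\bullet_{\wh{Z}}$ be the subcomplex of
$T^\C$--invariant forms which are killed by contraction with the vertical
$(0,1)$--vectors. In a holomorphic trivialization with fibre coordinates $t_i$ it
is generated over $\mc{A}^\bullet_Z$ by the forms $dt_i/t_i$. Hence both
inclusions
$\mc{D}^\bullet\subset\mc{A}^\bullet_{\wh{Z}}\supset\mc{A}^\bullet_{\wt{Z}}$ are
quasi-isomorphisms.

The set $Z^0:=Z\setminus Z^\infty$ lies in the open orbit of $U^\C\times U^\C$ in
$U^\C\times X\times X$. The isotropy group of this orbit is a diagonal Cartan
subgroup. It acts trivially on the fibre of $\mc{L}$ and simply transitively on
the fibre of $\wh{Z}$. The first fact gives a nowhere vanishing invariant
holomorphic section $\delta$ of $\mc{L}$ over $Z^0$. The second shows that over
$Z^0$ the complexified fundamental vector fields of $G$ give an isomorphism
$\lie{g}^\C\oplus T^{0,1}\wh{Z}\cong T^\C\wh{Z}$. Therefore the formula
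\begin{equation*}
\kappa(\beta)(X_1,\dotsc,X_p):=
\bigl(\iota_{X_p}\dotsm\iota_{X_1}\beta\bigr)^{0,\bullet}\otimes\delta,
\qquad X_i\in\lie{g},
\end{equation*}
defines a bijection $\mc{D}^\bullet\to\mc{K}^\bullet$ over $Z^0$. Indeed, the
conditions defining $\mc{D}^\bullet$ say precisely that the forms on the right
descend to $Z^0$. By Cartan's formula for the exterior derivative, $\kappa$ is a
map of complexes, with the usual sign convention for total complexes. It commutes
with $K$ and with the contractions by elements of $\lie{k}$.

Altogether we have the chain
\begin{equation*}
\mc{K}^\bullet\supset\mc{K}^\bullet_!\cong\mc{D}^\bullet_!\subset
(\mc{A}^\bullet_{\wh{Z}})_!\supset(\mc{A}^\bullet_{\wt{Z}})_!
\end{equation*}
of quasi-isomorphisms of complexes of fine sheaves. On global sections they give
quasi-isomorphisms of $K$--complexes, which preserve $H_K$ by (b). Since $K$ acts
freely on $\wt{Z}$, the equivariant cohomology of the last complex is the
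cohomology of the forms on $\wt{Z}/K$ which vanish near the real-analytic subset
$\wt{Z}^\infty/K$. This is the relative cohomology of the pair, and the theorem
follows from~\eqref{FirstStep}.
\end{proof}

In the equal rank case the discrete series is obtained by taking for $\lie{q}_j$
Borel subalgebras $\lie{b}_j$ which contain $\lie{t}$.

\begin{cor}
In this situation let
$Y:=\{z\in U^\C;\ \lie{b}_1+\Ad(z)\lie{b}_2\neq\lie{u}^\C\}$, and let $T$ act by
right multiplication. Then~\eqref{Intro3} holds for every invariant open set
$\Omega$, with $2s=\dim K_1/T+\dim K_2/T$.
\end{cor}

\begin{proof}
We have $V_j=G_j/T$, and $G_1$ acts simply transitively on the inverse image of
$V_1$ in $U^\C/AN$. Hence $\wt{Z}=G\times_{\{e\}\times T}\Omega$. Thus $\wt{Z}/K$
is a bundle over $\Omega/T$ with the contractible fibre $K\backslash G$, and
$\wt{Z}^\infty/K$ is its restriction to $(\Omega\cap Y)/T$.
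\end{proof}

\section{Applications}

\subsection{The Jacquet--Langlands correspondence}

From now on we are in the equal rank case, so $G_1$ and $G_2$ are inner forms of
each other. For $\lambda\in\Lambda$ let
\begin{equation*}
\Pi_j[\lambda]:=\bigoplus_{w\in W_j\backslash W}\pi_j(w\lambda)
\end{equation*}
be the sum over the discrete series $L$--packet of $G_j$ with infinitesimal
character $\lambda$. The Jacquet--Langlands--Shelstad correspondence matches
$\Pi_1[\lambda]$ with $\Pi_2[\lambda]$. Their characters agree on the regular
elements of $T$ up to the sign $(-1)^{d_1-d_2}$, where $2d_j=\dim G_j/K_j$
(\cite{Sh}).

\begin{thm}\label{JL}
Let $\eta\in\lie{a}$ be regular. Let $M$ be the disjoint union of the orbits
$G_1n_1\exp(\eta)n_2^{-1}G_2$, where $n_j\in\mc{N}_U(T)$ runs through
representatives of $W_j\backslash W$. Then
\begin{equation*}
\bigoplus_qH^q_{(2)}(M)\cong\hsum_{\lambda\in\Lambda/W}
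\Pi_1[\lambda]^*\otimes\Pi_2[\lambda]\otimes\C^{|W|},
\end{equation*}
and only degrees $q\equiv d_1-d_2\pmod 2$ occur. In particular, let $\pi_1$ and
$\pi_2$ be irreducible unitary representations of $G_1$ and $G_2$. Then
$\pi_1^*\otimes\pi_2$ occurs in $H^q_{(2)}(M_z)$ for some $q$ and some
$z\in U^\C_{pr}$ if and only if $\pi_1$ and $\pi_2$ lie in corresponding discrete
series packets.
\end{thm}

\begin{proof}
The map $z\mapsto n_1^{-1}zn_2$ takes the orbit indexed by $(n_1,n_2)$ to the
orbit of $\exp(\eta)$ for the pair $(n_1^{-1}G_1n_1,n_2^{-1}G_2n_2)$. By
Theorem~\ref{Orbits} its total cohomology is the sum of
$\pi_1(n_1\nu)^*\otimes\pi_2(n_2\nu)$ over all $\nu\in\Lambda$. Summation over
$n_1$ and $n_2$ gives the formula. The parity follows from~\eqref{Index} and
$m\equiv d_1-d_2\pmod 2$. By Proposition~\ref{Slice}(2) and Theorem~\ref{Orbits}
no other pairs occur on any orbit in $U^\C_{pr}$.
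\end{proof}

\subsection{Analogues of the Ol'shanski{\u\i} semi-group}

Suppose that $C$ is stable under the reflections in all compact roots, and let
$\omega\subset C$ be non-empty, open, convex and $W_C$--invariant. The domains
$\Omega=G_1\exp(\omega)G_2$ include Lassalle's invariant Stein domains, the
Ol'shanski{\u\i} semi-groups, and, in the equal rank case, the $q$--complete
domains of~\cite[\S4.4]{Mi}. We identify $\lie{a}^*$ with $\lie{a}$.

\begin{thm}
The space $H^q_{(2)}(\Omega)$ vanishes unless $q-m$ is even and non-negative. In
the lowest degree we have the multiplicity free decomposition
\begin{equation*}
H^m_{(2)}(\Omega)\cong\hsum_{\nu\in(\Lambda\cap-C)/W_C}
\pi_1(\nu)^*\otimes\pi_2(\nu).
\end{equation*}
\end{thm}

\begin{proof}
The slice $\Ad(L)\omega$ is star-shaped, and all compact roots vanish at $\eta_C$.
By~\eqref{Index} we have $q_C(\nu)=m$ if and only if $\nu\in-C$. So the vanishing
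and the decomposition follow from Theorem~\ref{Domains}. If two regular weights
in $-C$ give the same representation of $G$, then they differ by an element of
$W_1\cap W_2$ which stabilizes $C$. This element fixes a point $\eta''\in C$. It
also fixes the element $x$ in the proof of Proposition~\ref{Slice}. Indeed, we may
write $x=x_1x_2^{-1}$ with $\sigma_j\theta=\Int(x_j)$ and $x_j\in T$, and $K_j$
centralizes $x_j$. As in that proof, the element lies in
$W_{\eta''}\subset W_C$.
\end{proof}

\begin{rem}
For $G_1=\mathrm{SU}(1,1)$ and $G_2=\mathrm{SU}(2)$ we have $m=1$ and
$C=\lie{a}$. The cohomology is concentrated in degree one, where it equals
\begin{equation*}
\hsum_{k\geq2}\,(D_k^+\oplus D_k^-)\otimes\mathrm{Sym}^{k-2}(\C^2).
\end{equation*}
Here $D_k^\pm$ are the discrete series representations of weight $\pm k$. This is
the original correspondence of Jacquet and Langlands.

For $G_1=\mathrm{SU}(2,2)$ and $G_2=\mathrm{SU}(3,1)$, defined by the standard
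diagonal Hermitian forms, we have $m=3$. On the domain belonging to
$C=\{\eta_1>\eta_4,\ \eta_2>\eta_4\}$ the summand with parameter $\nu$ lies in
degree $3$, $5$ or $7$, according as $\nu_4$ exceeds both, one or none of $\nu_1$
and $\nu_2$.
\end{rem}

\end{document}
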